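\documentclass[11pt]{article}
\usepackage[a4paper,hmargin=0.9in,top=1in,bottom=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\opa}{\mathsf{a}}
\newcommand{\opb}{\mathsf{b}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\He}{Hess}
\DeclareMathOperator{\dv}{div}

\title{The sharp one-sided spectral condition for the LSI\\ in $O(n)$ models with many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauerschmidt and Bodineau proved a uniform logarithmic Sobolev inequality (LSI) for the $O(n)$ model
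when the positive definite coupling matrix has norm less than $n$.
We show that, for all $n$ above an absolute constant, it is enough that the diagonal entries are less than $n$,
while the norm may be any bounded number.
Thus only the ferromagnetic edge of the spectrum enters the condition.
The threshold is optimal, and so is the accompanying bound on the spectral gap, which does not depend on the norm.
For every $n\geq 2$ we obtain the same conclusions up to an explicit correction.
For the $O(n)$ spin glass this gives the LSI for $\beta\leq n/2-0.15$, and for $\beta<n/2$ if $n$ is large.
The proof improves the Bochner inequality by a test field adapted to the screening of each spin by the others.
\end{abstract}

\section{Main result and proof}

Fix $n\geq 2$, a finite set $\Lambda$, a symmetric positive semidefinite matrix $(M_{xy})_{x,y\in\Lambda}$ with norm $\|M\|$,
and an external field $g\in\R^{n\Lambda}$.
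With $\mu$ the uniform probability measure on $S^{n-1}\subset\R^n$, we study the $O(n)$ model
\begin{equation}\label{e:nu}
\nu(d\sigma)\propto e^{-\frac12(\sigma,M\sigma)+(g,\sigma)}\prod_{x\in\Lambda}\mu(d\sigma_x).
\end{equation}
It depends on $M$ only through the matrix $J$ given by $J_{xy}=-M_{xy}$ for $x\neq y$ and $J_{xx}=0$.

Let $\mu^h(d\sigma)\propto e^{h\cdot\sigma}\mu(d\sigma)$ for $h\in\R^n$, and let $\nabla$ be the gradient on the sphere.
We use the standard notation $\var$ and $\ent$ for variance and entropy.
There is $\gamma=\gamma(n)>0$ such that, for all $h$,
\begin{equation}\label{e:single}
\ent_{\mu^h}(F^2)\leq\frac2\gamma\,\mu^h(|\nabla F|^2);
\end{equation}
see \cite{ZQM} for $n\geq3$ and \cite{BB,circle} for $n=2$.
The gradient in the variable $\sigma_x$ is denoted by $\nabla_x$.

\begin{theorem}\label{t:main}
There is an absolute constant $n_0$ such that the following holds for $n\geq n_0$.
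Assume that $\max_x M_{xx}\leq\lambda$, where $n/2\leq\lambda<n$, and set $\kappa=(n-1)(1-\lambda/n)$.
Then, for all $\Lambda$, all $g$ and all smooth $F$,
\begin{equation}\label{e:main}
\ent_\nu(F^2)\leq\frac2\gamma\,e^{\|M\|/\kappa}\sum_{x\in\Lambda}\nu(|\nabla_xF|^2),
\qquad
\var_\nu(F)\leq\frac1\kappa\sum_{x\in\Lambda}\nu(|\nabla_xF|^2).
\end{equation}
\end{theorem}

Neither the threshold $n$ nor the spectral gap $\kappa$ can be improved; see Section~\ref{s:remarks}.
For small $n$ we do not reach the threshold in full generality, but we have the following explicit result.

\begin{theorem}\label{t:all}
Let $n\geq2$ and $\max_xM_{xx}<n$. Set, with the convention $0/0=0$,
\begin{equation}\label{e:kappa}
\theta_x=\sum_{y\neq x}\frac{M_{xy}^2}{n^2-|M_{xy}|},
\qquad
\kappa=\min_{x\in\Lambda}\Big[(n-1)\Big(1-\frac{M_{xx}}n\Big)-\frac{M_{xx}\theta_x}{M_{xx}+n\theta_x}\Big].
\end{equation}
If $\kappa>0$, then \eqref{e:main} holds.
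\end{theorem}

To compare with earlier work, let $\lambda^-\leq0\leq\lambda^+$ be the extreme eigenvalues of $J$ and take $M=\lambda^+-J$.
Theorem~\ref{t:main} then applies as soon as
\[
\lambda^+<n.
\]
The condition $\|M\|<n$ of Bauerschmidt and Bodineau \cite{BB} reads $\lambda^+-\lambda^-<n$.
Anari, Koehler and Vuong \cite{AKV} raised the admissible width $\lambda^+-\lambda^-$ to a value between $n$ and about $1.37n$,
which is about $1.17n$ when $\lambda^+=-\lambda^-$.
Leake and Li \cite{LL} proved a spectral gap for the heat-bath dynamics when the matrix $(|J_{xy}|)$ has norm less than $n$,
a condition that does not see cancellations.
The classical argument of Helffer and Ledoux \cite{Helffer,Ledoux}, from which our proof starts, is one-sided.
It gives the spectral gap $n-1-\lambda^+$ and so stops at the gap $n-1$ of the sphere.
Our contribution is to pass from $n-1$ to the mean-field critical value $n$.

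The $O(n)$ version of the Sherrington--Kirkpatrick (SK) model has $N$ sites and independent centred Gaussian couplings
$(J_{xy})_{x<y}$ of variance $\beta^2/N$.
The criteria of \cite{BB} and \cite{AKV} cover $\beta<n/4$ and $\beta$ up to about $0.294n$, respectively.

\begin{corollary}
Let $n\geq2$ and $\beta\leq n/2-0.15$, or let $n\geq n_0$ and $\beta<n/2$.
With probability tending to $1$ as $N\to\infty$, the $O(n)$ SK model satisfies, simultaneously for all external fields,
a LSI whose constant depends only on $n$ and $\beta$.
\end{corollary}

\begin{proof}
Take $M=\lambda^+-J$. In probability, $\lambda^\pm\to\pm2\beta$ (see \cite{AGZ}), and $\max_x|\theta_x-\beta^2/n^2|\to0$ by a union bound.
The second case follows from Theorem~\ref{t:main}. For the constant in \eqref{e:kappa},
\[
n\kappa\to(n-1)(n-2\beta)-\frac{2\beta^2}{2n+\beta}.
\]
This limit decreases in $\beta$, and at $\beta=n/2-0.15$ it has the sign of $0.25n^2-0.495n>0$.
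\end{proof}

We do not treat Ising spins, for which more is known about the SK model.
See \cite{EKZ,Wang,BLO} for rapid mixing, now proved slightly beyond $\beta=1/2$,
and \cite{OpenAI} for the spectral gap in zero field at all $\beta<1$.

Below, $A\lesssim B$ means $A\leq CB$ with an absolute constant $C$, and $\asymp$ is the corresponding two-sided bound.
Matrices are compared as quadratic forms, and $|u|_K^2=(u,Ku)$.

\paragraph{Reduction to the spectral gap.}
The hypotheses of both theorems persist when $M$ is replaced by $(1-t)M$ with $t\in[0,1]$, and $\kappa$ does not decrease.
Suppose that the second inequality in \eqref{e:main} is known for all these matrices and all fields.
The first then follows by a standard stochastic localisation argument \cite{EKZ,CE}, which we recall.

Let $K=\|M\|-M$, let $\sigma\sim\nu$, and let $B$ be an independent Brownian motion.
The conditional law $\nu_t$ of $\sigma$ given $(s\sqrt K\sigma+B_s)_{s\leq t}$ has the form \eqref{e:nu},
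with a random field and coupling $M+tK$, or equivalently $(1-t)M$.
For smooth $f>0$, It\^o's formula applied to the martingale $\nu_t(f)$ gives
\[
\frac d{dt}\E\ent_{\nu_t}(f)=-\frac12\E\frac{|\cov_{\nu_t}(f,\sigma)|_K^2}{\nu_t(f)}.
\]
The spectral gap for all fields implies $\log\nu_t(e^{(u,\sigma-\nu_t(\sigma))})\leq|u|^2/2\kappa$.
By the entropy inequality, $|\cov_{\nu_t}(f,\sigma)|^2\leq\frac2\kappa\nu_t(f)\ent_{\nu_t}(f)$. Hence
\begin{equation}\label{e:loc}
\ent_\nu(f)\leq e^{\|M\|/\kappa}\,\E\ent_{\nu_1}(f).
\end{equation}
Since $\nu_1$ is a product of measures $\mu^h$ and $\E\nu_1=\nu$, the LSI follows from \eqref{e:single} and tensorisation.

\paragraph{The Bochner identity.}
Given the other spins, $\sigma_x$ has law $\mu^{h_x}$, where $h_x=g_x+\sum_yJ_{xy}\sigma_y$.
For a vector field $X=(X_x)$ with $X_x$ tangent at $\sigma_x$, set $\nabla_x^*X_x=-\dv_xX_x-h_x\cdot X_x$ and $\nabla^*X=\sum_x\nabla_x^*X_x$.
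These are the adjoints of the gradients in $L^2(\nu)$.
For $x\neq y$, two integrations by parts give
\begin{equation}\label{e:comm}
\nu(\nabla_x^*X_x\,\nabla_y^*X_y)=\nu\big(\tr(\nabla_yX_x\,\nabla_xX_y)-J_{xy}X_x\cdot X_y\big),
\end{equation}
where $\nabla_yX_x$ is viewed as a linear map between the two tangent spaces.

Fix a smooth $F$ and write $d=n-1$, $v_x=\nabla_xF$ and $\phi_x=\nabla_x^*v_x$.
With $|\cdot|$ the Hilbert--Schmidt norm on tensors, define
\[
\cE_x=\nu(|v_x|^2),\qquad \cS_x=\nu(\phi_x^2)-d\,\cE_x,\qquad \cH_x=\sum_{y\neq x}\nu(|\nabla_yv_x|^2),
\]
and let $\cE,\cS,\cH$ be their sums over $x$. Since $\nabla_xv_y$ is the transpose of $\nabla_yv_x$, \eqref{e:comm} yields
\begin{equation}\label{e:bochner}
\nu((\nabla^*v)^2)=\sum_x(d-M_{xx})\cE_x+\cS+\cH+\nu(|v|_M^2).
\end{equation}
It suffices to bound this below by $\kappa\cE$, because we can take $F$ to be the first nonconstant eigenfunction of $\nabla^*\nabla$.
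The argument of \cite{Helffer,Ledoux} discards the last three terms, whereas we use all of them.
We begin with $\cS$.

\begin{lemma}\label{l:single}
Let $v=\nabla F$ for a smooth function $F$ on $S^{n-1}$. Set $V=\mu^h(|v|^2)$ and $S=\mu^h((\nabla^*v)^2)-dV$.
Then $S\geq0$. If $n\geq3$, then for an absolute constant $C_0\geq1$,
\[
\big(\sqrt{n^2+|h|^2}-n\big)V\leq C_0S,\qquad
\mu^h\big(((h\cdot\sigma)^2\wedge n)|v|^2\big)\lesssim n^{2/3}S,\qquad
\mu^h(|\He F|^2)\leq2(S+V).
\]
\end{lemma}

\begin{proof}
For $n\geq3$ we adapt the Lichnerowicz argument \cite{BGL}. Let $k=\nabla(h\cdot\sigma)$, so that $\nabla k=-(h\cdot\sigma)\,\mathrm{id}$.
Let $Q,A,B,B',E$ be the $\mu^h$-expectations of
\[
|\He F|^2,\qquad (h\cdot\sigma)|v|^2,\qquad |k|^2|v|^2,\qquad (k\cdot v)^2,\qquad \He F(k,v).
\]
Bochner's formula on the sphere is
\begin{equation}\label{e:sphere}
\mu^h((\nabla^*v)^2)=Q+(d-1)V+A.
\end{equation}
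The identity $\mu^h(\nabla^*X)=0$, for $X=|v|^2k$ and $X=(k\cdot v)v$, gives
\[
dA=B+2E,\qquad \mu^h((k\cdot v)\Delta F)=A-E-B'.
\]
In particular $\mu^h((\Delta F)^2)=\mu^h((\nabla^*v)^2)-2A+2E+B'$.
With $U=\He F+(k\otimes v+v\otimes k)/(d+2)$, these identities combine to
\[
0\leq\mu^h\big(d|U|^2-(\tr U)^2\big)=(d-1)S-\frac{d^2B+d(d-2)B'}{(d+2)^2}.
\]
Thus $0\leq B\leq4(d-1)S$. Also $dA=B+2E\geq-Q$, so \eqref{e:sphere} gives $Q\leq S+V+Q/d$, and the third bound follows.

Next let $A'=\mu^h((h\cdot\sigma)^2|v|^2)$, so that $|h|^2V=B+A'$. Taking $X=(h\cdot\sigma)|v|^2k$, we get
\[
dA'\leq(1+|h|)B+2|h|\sqrt{BQ}\leq(1+|h|)B+2|h|\sqrt{2BS}+2\sqrt{2B(B+A')}.
\]
The last term is at most $3B+A'$. Hence $A'\lesssim(1+|h|)S$ and $|h|^2V\lesssim(n+|h|)S$, which is the first bound.
The second follows from the estimate on $A'$ if $|h|\leq n^{2/3}$, and from the first bound otherwise.

For $n=2$ we must show that $L=\partial_\vartheta^2-|h|\sin\vartheta\,\partial_\vartheta$ has spectral gap at least $1$.
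A nonconstant eigenfunction $F$ can be taken odd or even.
Then $F$, respectively $F'$, is a Dirichlet eigenfunction on $(0,\pi)$ of $-L$, respectively $-L+|h|\cos\vartheta$, with the same eigenvalue.
These operators multiply the positive function $\sin\vartheta\,e^{-j|h|\cos\vartheta/3}$, with $j=1$ and $j=2$ respectively,
by $1+\frac29|h|^2\sin^2\vartheta$. Their Dirichlet eigenvalues are therefore at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
For constants $\alpha_x\in[0,1]$, set $\tilde v_x=\alpha_xv_x$ and $\zeta_x=\alpha_x(\phi_x\sigma_x-v_x)/n$.
The components of $\zeta_x$ are the divergences $\nabla_x^*(\sigma_x^i\tilde v_x)/n$.
We expand $\nu(|v+\zeta|_M^2)\geq0$. On the diagonal,
\[
\nu(2v_x\cdot\zeta_x+|\zeta_x|^2)=\frac{\alpha_x^2-2\alpha_x}n\cE_x+\frac{\alpha_x^2}{n^2}\cS_x.
\]
Off the diagonal, we integrate by parts in $\nu(\zeta_x\cdot v_y)$ and apply \eqref{e:comm} to $\nu(\zeta_x\cdot\zeta_y)$.
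Let $P_x=1-\sigma_x\sigma_x^T$, and for a given pair $x\neq y$ write
\[
c=\sigma_x\cdot\sigma_y,\qquad F_{xy}=\nabla_x\nabla_yF,\qquad U=\tilde v_x\otimes P_y\sigma_x+P_x\sigma_y\otimes\tilde v_y.
\]
Since $\cS_x\geq0$, we obtain
\begin{multline*}
\cS+\cH+\nu(|v|_M^2)\geq\sum_x(2\alpha_x-\alpha_x^2)\frac{M_{xx}}n\cE_x\\
+\sum_{x\neq y}\nu\Big(\Big(1+\frac{\alpha_x\alpha_yJ_{xy}c}{n^2}\Big)|F_{xy}|^2+\frac{J_{xy}}n(F_{xy},U)-\frac{J_{xy}^2}{n^2}c\,\tilde v_x\cdot\tilde v_y\Big).
\end{multline*}
Minimising over $F_{xy}$ shows that the last integrand is at least
\[
-\frac{J_{xy}^2}{n^2-|J_{xy}|}\Big(\frac14|U|^2+|c\,\tilde v_x\cdot\tilde v_y|\Big).
\]
Split $\tilde v_x,\tilde v_y$ into components of lengths $p_x,p_y$ in a plane containing $\sigma_x,\sigma_y$,
and components of lengths $q_x,q_y$ orthogonal to it. The bracket is at most
\[
\frac{1-c^2}4\big((p_x+p_y)^2+q_x^2+q_y^2\big)+c^2p_xp_y+|c|q_xq_y\leq\frac12(|\tilde v_x|^2+|\tilde v_y|^2).
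\]
The sum over $x\neq y$ is thus at least $-\sum_x\alpha_x^2\theta_x\cE_x$.
With $\alpha_x=M_{xx}/(M_{xx}+n\theta_x)$, the right-hand side of \eqref{e:bochner} is at least $\kappa\cE$.
\end{proof}

\paragraph{Screening.}
The loss $\theta_x$ comes from the response of the other spins to $\sigma_x$.
Spins that respond also fluctuate, however. They make $h_x$ nonzero, which by Lemma~\ref{l:single} is a gain in $\cS$.
We will show that the gain exceeds the loss when $n$ is large.

From now on $n\geq4$ and $\lambda$ is as in Theorem~\ref{t:main}.
After increasing the diagonal of $M$, we may assume that $M=\lambda-J\geq0$. In particular $|J_{xy}|\leq n$.
Set $\delta=1/(4C_0)$, and define $a_x:\R^n\to\R^{n+1}$ by
\[
m_x=\sqrt{n^2+|h_x|^2},\qquad\varepsilon_x=m_x-n,\qquad
a_xu=\sqrt\delta\Big((\sqrt{m_x}-\sqrt n)u,\ \frac{\varepsilon_x}{\sqrt n}\,\sigma_x\cdot u\Big).
\]
Let $D$ and $\Gamma$ be the block diagonal operators on $\R^{n\Lambda}$ with blocks $D_x=a_x^*a_x$ and $\Gamma_x=\lambda+D_x$.
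Then
\begin{equation}\label{e:Gamma}
\Gamma_x\asymp m_x+\frac{m_x^2}n\sigma_x\sigma_x^T,\qquad\nu(|v|_D^2)\leq\frac14\cS,
\end{equation}
where the second bound uses $v_x\perp\sigma_x$ and Lemma~\ref{l:single}.

The response to the spin at $x$ is measured by the $n\times n$ matrix
\[
\ell_x=(JGJ)_{xx},\qquad\text{where }G=(\Gamma+M)^{-1}.
\]
All these objects are smooth functions of $\sigma$. Note that $G\leq\Gamma^{-1}$ and $(G^{-1})_{xx}\leq2\Gamma_x$.
For a vector $k$ or $k_x$ in $\R^n$, let $\hat k_x\in\R^{n\Lambda}$ equal that vector at $x$ and vanish elsewhere.
Since $J(\lambda+M)^{-1}J\leq\lambda+M$,
\begin{equation}\label{e:ellbd}
k\cdot\ell_xk\leq(J\hat k_x,(\lambda+M)^{-1}J\hat k_x)\leq2n|k|^2.
\end{equation}
The next lemma bounds the response by the fluctuations.

\begin{lemma}\label{l:fluct}
Let $x\in\Lambda$, let $e\in\R^n$ be a unit vector depending only on $\sigma_x$, and let $u$ be a smooth $\R^n$-valued function of $\sigma$. Then
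\[
\nu\big((e\cdot\ell_xe)|u|^2\big)\lesssim\nu\big(((e\cdot h_x)^2\wedge n)|u|^2\big)+\sum_{y\neq x}\nu(|\nabla_yu|^2).
\]
\end{lemma}

\begin{proof}
We condition on $\sigma_x$ throughout. The other spins follow a measure of the form \eqref{e:nu} with the same local fields,
and its coupling $M'$ is the restriction of $M$ to $\Lambda\setminus\{x\}$.
The function $\psi=e\cdot h_x$ is affine in these spins, with gradient $f=J\hat e_x$.
For block diagonal $K=(K_y)_{y\neq x}\geq0$, define
\begin{equation}\label{e:Psi}
\Psi(K)=\inf_z\big\{|z|^2+|f-\sqrt{M'}z|_K^2\big\}=\sup_t\big\{2(f,Kt)-|Kt|_{M'}^2-|t|_K^2\big\}.
\end{equation}
The two expressions agree by convex duality, and equal $(f,(K^{-1}+M')^{-1}f)$ if $K$ is invertible.
The function $\Psi$ is increasing and concave with $\Psi(0)=0$, so $K\lesssim K'$ implies $\Psi(K)\lesssim\Psi(K')$.

Setting the $x$-component of a vector $r$ to zero does not change $(f,r)$, and multiplies $(r,G^{-1}r)$ by at most $6$,
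because $G^{-1}\geq\Gamma$ and $(G^{-1})_{xx}\leq2\Gamma_x$. Therefore
\begin{equation}\label{e:pin}
e\cdot\ell_xe=(f,Gf)\leq6\Psi(\Gamma^{-1}).
\end{equation}

\emph{Step 1: conditioning on smaller spheres.}
Given $\sigma$, choose the $Y_y$, $y\neq x$, independently and uniformly among the unit vectors with $Y_y\cdot\sigma_y=\sqrt3/2$.
Then $\sigma_y=(\sqrt3\,Y_y+\omega_y)/2$ with a unit vector $\omega_y\perp Y_y$.
The conditional law $\nu_Y$ of the spins given $Y$ has the density in \eqref{e:nu} on a product of spheres of dimension $n-2$ and radius $1/2$.
By Lemma~\ref{l:single}, its single-spin gaps are at least $4(n-2)\geq2\lambda$.

The identity \eqref{e:comm} also holds for $\nu_Y$, so $\nu_Y((\nabla^*X)^2)\geq\nu_Y(|X|^2_{\lambda+M'})$ for every gradient field $X$.
Applying this to the gradient solution of $\nabla^*X=\chi-\nu_Y(\chi)$ gives the Brascamp--Lieb type inequality
\begin{equation}\label{e:BL}
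\var_{\nu_Y}(\chi)=2\nu_Y((w,X))-\nu_Y((\nabla^*X)^2)\leq\nu_Y\big((w,(\lambda+M')^{-1}w)\big),
\end{equation}
for any field $w$ whose tangential part is the gradient of $\chi$.
Thus $\nu_Y$ has spectral gap at least $\lambda$. Moreover, by \eqref{e:ellbd}, for smooth $\chi:\R\to\R$,
\begin{equation}\label{e:conc}
\var_{\nu_Y}(m_y)\leq2n,\qquad\var_{\nu_Y}(\chi(\psi))\leq2n\,\nu_Y(\chi'(\psi)^2).
\end{equation}

\emph{Step 2: the response survives the conditioning.}
Let $\Pi_y$ be the projection onto $Y_y^\perp$, let $Q_y=\Pi_y-\omega_y\omega_y^T$ be the projection onto the tangent space of the smaller sphere, and set
\[
K_y=\frac{Q_y}{2m_y}+\frac{n\,\Pi_y}{2m_y^2}\leq\frac{\Pi_y}n.
\]
Given $\sigma$, these matrices are independent.
Since $\E[Q_y|\sigma]=\frac{n-2}{n-1}P_y$ and $\E[\Pi_y|\sigma]\geq\frac14$, we have $\E[K_y|\sigma]\gtrsim\Gamma_y^{-1}$.

Regard $\Psi$ as a function of a single block $K_y$. Let $z_0$ be the minimiser in \eqref{e:Psi} when this block is zero,
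let $\Psi_0$ be the minimum, and let $r=(f-\sqrt{M'}z_0)_y$.
We have $|(\sqrt{M'}z)_y|_{K_y}\leq|z|$ for all $z$, since $M_{yy}\leq n$. Expanding around $z_0$ therefore gives
\[
\Psi_0+\tfrac12|r|_{K_y}^2\leq\Psi\leq\Psi_0+|r|_{K_y}^2.
\]
Hence replacing $K_y$ by $\frac12\E[K_y|\sigma]$ does not increase the conditional mean of $\Psi$.
Doing this for each $y$ in turn and using \eqref{e:pin}, we find
\begin{equation}\label{e:step2}
e\cdot\ell_xe\lesssim\E[\Psi(K)|\sigma].
\end{equation}

\emph{Step 3: a Cram\'er--Rao bound.}
A bar denotes the $\nu_Y$-mean. Given $Y$ and the other spins, $\omega_y$ has law $\mu^k$ on the unit sphere of $Y_y^\perp$, where $k=\Pi_yh_y/2$.
For a unit vector $t\perp Y_y$, let $q=\mu^k(|Q_yt|^2)$.
Integration by parts with the fields $Q_yk$ and $(t\cdot\omega_y)Q_yt$ gives $\mu^k(|Q_yk|^2)\leq n|k|$ and then
\[
(n-2)(1-q)\leq q+\sqrt{n|k|q}.
\]
Thus $q\gtrsim n/m_y$, and by Jensen's inequality
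\begin{equation}\label{e:Qlow}
\bar m_y\bar Q_y\gtrsim n\,\Pi_y.
\end{equation}
By \eqref{e:conc}, $\nu_Y(m_y<\bar m_y/2)\leq8n/\bar m_y^2$ and $\nu_Y(|m_y-\bar m_y|)\leq\sqrt{2n}$.
Together with \eqref{e:Qlow}, this gives
\begin{equation}\label{e:means}
\bar K_y\lesssim\bar Q_y/\bar m_y,\qquad\nu_Y(m_yQ_y)\lesssim\bar m_y\bar Q_y.
\end{equation}

For constant vectors $t_y\perp Y_y$, consider the field $X_y=Q_yt_y$.
By \eqref{e:sphere} applied to the function $t_y\cdot\omega_y$,
\[
\nu_Y((\nabla_y^*X_y)^2)\leq4n|t_y|^2+4\nu_Y(m_y|Q_yt_y|^2).
\]
The derivative of the $\R^n$-valued function $X_y$ has squared norm at most $4n|t_y|^2$.
The spectral gap of $\nu_Y$, applied to the components of $\sqrt{M'}X$, therefore gives $\nu_Y(|X|_{M'}^2)\leq|\bar Qt|_{M'}^2+4n|t|^2$.
Now \eqref{e:comm}, \eqref{e:Qlow} and \eqref{e:means} imply, with an absolute constant $C_1$,
\[
\nu_Y((\nabla^*X)^2)\leq|\bar Qt|_{M'}^2+C_1\sum_y\bar m_y\,t_y\cdot\bar Q_yt_y.
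\]
On the other hand, $\cov_{\nu_Y}(\psi,\nabla^*X)=(f,\bar Qt)$, so $\var_{\nu_Y}(\psi)\geq2(f,\bar Qt)-\nu_Y((\nabla^*X)^2)$.
Optimising over $t$, and using \eqref{e:means} and the concavity of $\Psi$, we get
\begin{equation}\label{e:step3}
\var_{\nu_Y}(\psi)\geq\Psi\big((\bar Q_y/(C_1\bar m_y))_y\big)\gtrsim\nu_Y(\Psi(K)).
\end{equation}

\emph{Step 4: truncation and weights.}
Let $V=\var_{\nu_Y}(\psi)$. By \eqref{e:conc}, $V\leq2n$ and $\nu_Y((\psi-\bar\psi)^4)\leq10nV$.
The difference $\Delta$ of two independent copies of $\psi$ thus satisfies $\E\Delta^2=2V$ and $\E\Delta^4\leq32nV$. It follows that
\[
V\leq\E\Big(\Delta^2-\frac{\Delta^4}{32n}\Big)\leq\E(\Delta^2\wedge32n)\lesssim\nu_Y(\psi^2\wedge n).
\]
Both $\psi^2\wedge n$ and, by \eqref{e:ellbd}, $\Psi(K)$ are at most $2n$. So \eqref{e:step3} gives
\[
\nu_Y(\Psi(K)|u|^2)\lesssim\nu_Y(\psi^2\wedge n)|\bar u|^2+n\,\nu_Y(|u-\bar u|^2)
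\lesssim\nu_Y((\psi^2\wedge n)|u|^2)+n\,\nu_Y(|u-\bar u|^2).
\]
We bound the last term by the spectral gap of $\nu_Y$, average over $Y$ and $\sigma_x$, and use \eqref{e:step2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\cT=\cS+\cH$. By \eqref{e:bochner}, it suffices to prove that, for $n\geq n_0$,
\begin{equation}\label{e:key}
\nu(|v|_M^2)\geq\frac\lambda n\cE-\frac12\cT.
\end{equation}

\emph{Step 1: the quantities controlled by $\cT$.}
Set
\[
\rho_x=\sigma_x\cdot\ell_x\sigma_x+(\varepsilon_x\wedge n),\qquad\tau_x=\|\ell_x\|+(\varepsilon_x\wedge n),
\]
so that $\rho_x\leq\tau_x\leq3n$. We claim that
\begin{equation}\label{e:budget}
\sum_x\nu(\rho_x|v_x|^2)\lesssim n^{2/3}\cT,\qquad
\sum_x\nu\Big(\tau_x\big(|v_x|^2+|\He_xF|^2+\tfrac1n\phi_x^2\big)\Big)\lesssim n\cT.
\end{equation}
The first bound follows from Lemma~\ref{l:fluct}, with $u=v_x$ and $e=\sigma_x$, and Lemma~\ref{l:single}.
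Summing instead over an orthonormal basis of vectors $e$, and using $\|\ell_x\|\leq\tr\ell_x$ and $|h_x|^2\wedge n^2\lesssim n\varepsilon_x$,
we get $\sum_x\nu(\tau_x|v_x|^2)\lesssim n\cT$.

For the other two terms, note that $\tau_x$ changes by at most a bounded factor when only $\sigma_x$ is changed.
This is clear if $\varepsilon_x\geq n$.
Otherwise $\Gamma_x\asymp n$, and each $h_y$ moves by at most $2n$, so $\Gamma$ and hence $G$ change by a bounded factor.
We may therefore integrate over $\sigma_x$ first.
Lemma~\ref{l:single} then bounds these two terms by a constant times $\nu(\tau_x|v_x|^2)+n\cS_x$, which proves \eqref{e:budget}.

\emph{Step 2: the screened test field.}
Define the operator $\opa u=(\sqrt Mu,(a_xu_x)_x)$ on $\R^{n\Lambda}$. Then $\opa^*\opa=M+D$ and $G=(\lambda+\opa^*\opa)^{-1}$. Set
\[
R=2\lambda G,\qquad\opb=\opa R,\qquad T=1-R=(D-J)G.
\]
Then $\|T\|\leq1$ and
\begin{equation}\label{e:cayley}
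\opa^*\opb=\lambda(1+T),\qquad\opb^*\opb=\lambda(1-T^2).
\end{equation}
In terms of the norm $|u|_*^2=\sum_x(n/m_x)|u_x|^2$, we also have
\begin{equation}\label{e:star}
\max\big(|\opb u|^2,|Ru|_\Gamma^2\big)\leq4\lambda^2(u,Gu)\lesssim n|u|_*^2.
\end{equation}

Suppose that $\varepsilon_x\leq n$, and let $A=D-J$.
Then $\|D_x\|\leq2\varepsilon_x$ and $(AGA)_{xx}\leq2\ell_x+4\varepsilon_x$, and in particular
\begin{equation}\label{e:TGamma}
|T\hat\sigma_x|_\Gamma^2\leq\sigma_x\cdot(AGA)_{xx}\sigma_x\leq4\rho_x.
\end{equation}
Using also $2\lambda T_{xx}=D_x-(AGA)_{xx}$, we obtain
\begin{equation}\label{e:T}
|T\hat\sigma_x|^2\lesssim\rho_x/n,\qquad|T_{xx}\sigma_x|\lesssim\sqrt{\rho_x\tau_x}/n.
\end{equation}
For $\varepsilon_x>n$, the bounds \eqref{e:T} hold simply because $\|T\|\leq1$.

Let $b_x=\opb\hat\sigma_x$, and define $Z$ and $W$ by
\[
Z=\opa v,\qquad W^i=\sum_x\nabla_x^*(b_x^iv_x),
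\]
where $i$ runs over the coordinates of the target space of $\opa$. We will expand $\nu(|Z+W/n|^2)\geq0$.

\emph{Step 3: derivatives of $\opa$ and $\opb$.}
To avoid any dependence on $\|J\|$, we write these derivatives as covariances.
Fix $\sigma$ and vectors $k_x$ tangent at $\sigma_x$, and let $\partial_{k_x}$ be the derivative in $\sigma_x$ along $k_x$.
Let $\xi$ be a centred Gaussian vector with covariance $G^{-1}$, and let the $\eta_x$ be independent uniform signs, independent of $\xi$. Set
\[
p_x=(\xi,GJ\hat k_x)+\eta_x\sqrt{\varepsilon_x}\,|k_x|,\qquad
\Xi_yu=\frac{h_y\cdot\xi_y}{m_y}\,\frac{\partial a_y}{\partial m_y}u+\eta_y\sqrt{\frac{\delta\varepsilon_y}n}\Big(0,\frac{k_y\cdot u}{|k_y|}\Big),
\]
omitting the last term if $k_y=0$. For $u\in\R^{n\Lambda}$ let $\Xi u=(0,(\Xi_yu_y)_y)$.
Since $\E[p_x\xi_y]=J_{yx}k_x=\partial_{k_x}h_y$,
\begin{equation}\label{e:rep}
\partial_{k_x}\opa=\E[p_x\Xi],\qquad\partial_{k_x}\opb=\E[p_x\Phi],\qquad
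\text{where }\Phi=(1-\opa G\opa^*)\Xi R-\opa G\,\Xi^*\opa R.
\end{equation}
With $p=\sum_xp_x\hat\sigma_x$, we have
\begin{equation}\label{e:p}
\E p_x^2=k_x\cdot\ell_xk_x+\varepsilon_x|k_x|^2\leq\frac{m_x}n\tau_x|k_x|^2,\qquad\E|p|_*^2\leq\sum_x\tau_x|k_x|^2.
\end{equation}

Let $r_y=\|\Xi_y\Gamma_y^{-1/2}\|$. By \eqref{e:Gamma},
\[
\Big\|\frac{\partial a_y}{\partial m_y}\Gamma_y^{-1/2}\Big\|\lesssim\frac1{m_y},\qquad
\E\Big(\frac{h_y\cdot\xi_y}{m_y}\Big)^2\lesssim\frac{|h_y|^2}n\leq\frac{2m_y\varepsilon_y}n,\qquad
\text{and so}\quad\E r_y^2\lesssim\frac{\varepsilon_y}{nm_y}.
\]
From $0\leq\opa G\opa^*\leq1$, $G\opa^*\opa G\leq\Gamma^{-1}$ and $D\leq\Gamma$, we get $|\Phi u|^2\leq4\sum_yr_y^2|(Ru)_y|_{\Gamma_y}^2$.
Hence, for deterministic $u$,
\begin{equation}\label{e:Phi}
\E|\Xi v|^2\lesssim\frac1n\sum_y\varepsilon_y|v_y|^2,\qquad\E|\Phi u|^2\lesssim|u|_*^2,\qquad\E|\Phi\hat\sigma_x|^2\lesssim\frac{\rho_x}n.
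\end{equation}
The first bound uses $v_y\perp\sigma_y$, and the second uses \eqref{e:star}.
The third follows from the second if $\varepsilon_x>n$, and from $R=1-T$ and \eqref{e:TGamma} otherwise.

\emph{Step 4: the cross term.}
Abbreviate $\partial_x=\partial_{v_x}$. By integration by parts and \eqref{e:cayley},
\[
\nu((Z,W))=\sum_x\nu\Big(\lambda(\partial_xv,\hat\sigma_x)+\lambda(\partial_xv,T\hat\sigma_x)+((\partial_x\opa)v,b_x)\Big).
\]
Differentiating $v_x\cdot\sigma_x=0$ shows that $(\partial_xv,\hat\sigma_x)=-|v_x|^2$.
In the second term we separate the component at $x$ and use \eqref{e:T}:
\[
\lambda|(\partial_xv,T\hat\sigma_x)|\lesssim\sqrt{\rho_x}\,|v_x|\Big(\sqrt{\tau_x}\,(|v_x|+|\He_xF|)+\Big(n\sum_{y\neq x}|\nabla_xv_y|^2\Big)^{1/2}\Big).
\]
For the third term, Step~3 with $k=v$ and \eqref{e:star} give
\[
\sum_x((\partial_x\opa)v,b_x)=\E(\Xi v,\opb p)\lesssim\Big(\sum_x\varepsilon_x|v_x|^2\Big)^{1/2}\Big(\sum_x\tau_x|v_x|^2\Big)^{1/2}.
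\]
By the Cauchy--Schwarz inequality, Lemma~\ref{l:single} and \eqref{e:budget},
\begin{equation}\label{e:ZW}
\nu((Z,W))\leq-\lambda\cE+Cn^{5/6}\cT.
\end{equation}

\emph{Step 5: the square term.}
Let $w_x=\phi_x\sigma_x-v_x$. The summand of $W$ at $x$ equals $\opb\hat w_x-(\partial_x\opb)\hat\sigma_x$.
By \eqref{e:comm}, $\nu(|W|^2)=\nu(I_1+\dots+I_6)$, where
\begin{align*}
I_1&=\sum_x|\opb\hat w_x|^2,&
I_2&=\sum_{x\neq y}(b_x,b_y)|\nabla_yv_x|^2,\\
I_3&=-2\sum_x(\opb\hat w_x,(\partial_x\opb)\hat\sigma_x),&
I_4&=2\sum_{x\neq y}\big(b_x,(\partial_{\partial_yv_x}\opb)\hat\sigma_y\big),\\
I_5&=\sum_{x,y}\big((\partial_y\opb)\hat\sigma_x,(\partial_x\opb)\hat\sigma_y\big),&
I_6&=-\sum_{x\neq y}J_{xy}(v_x\cdot v_y)(b_x,b_y).
\end{align*}
Since $\opb^*\opb\leq\lambda$, we have $\nu(I_1)\leq\lambda(n\cE+\cS)$ and $\nu(I_2)\leq\lambda\cH$.

By \eqref{e:star}, $|\opb\hat w_x|\lesssim n|w_x|/\sqrt{m_x}$.
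By \eqref{e:rep}--\eqref{e:Phi} with $k=v$, $|(\partial_x\opb)\hat\sigma_x|\lesssim\sqrt{m_x\tau_x\rho_x}\,|v_x|/n$.
Thus $I_3\lesssim\sum_x\sqrt{\tau_x\rho_x}\,|w_x||v_x|$, and \eqref{e:budget} gives $\nu(I_3)\lesssim n^{4/3}\cT$.

In $I_4$, fix $y$ and apply Step~3 with $k_x=\partial_yv_x$ for $x\neq y$ and $k_y=0$. Since $\tau_x\leq3n$, the sum over $x$ is
\[
\E(\opb p,\Phi\hat\sigma_y)\lesssim\sqrt{n\rho_y}\,|v_y|\Big(\sum_{x\neq y}|\nabla_yv_x|^2\Big)^{1/2}.
\]
Hence $\nu(I_4)\lesssim n^{5/6}\cT$.

For $I_5$, take $k=v$ and let $(p',\Phi')$ be an independent copy of $(p,\Phi)$. Then
\[
I_5=\E(\Phi p',\Phi'p)\leq\E|\Phi p'|^2\lesssim\sum_x\tau_x|v_x|^2,
\]
so $\nu(I_5)\lesssim n\cT$.

Finally, \eqref{e:cayley} shows that $(b_x,b_y)=-\lambda(T\hat\sigma_x,T\hat\sigma_y)$ for $x\neq y$.
Applying $J\leq\lambda$ to the vectors $v_x\otimes T\hat\sigma_x$ gives
\[
I_6\leq\lambda^2\sum_x|v_x|^2|T\hat\sigma_x|^2\lesssim n\sum_x\rho_x|v_x|^2,
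\]
so $\nu(I_6)\lesssim n^{5/3}\cT$. Altogether,
\begin{equation}\label{e:WW}
\nu(|W|^2)\leq\lambda n\cE+Cn^{5/3}\cT.
\end{equation}

Combining \eqref{e:Gamma}, \eqref{e:ZW} and \eqref{e:WW}, we arrive at
\[
\nu(|v|_M^2)+\frac14\cS\geq\nu(|Z|^2)\geq-\frac2n\nu((Z,W))-\frac1{n^2}\nu(|W|^2)\geq\frac\lambda n\cE-Cn^{-1/6}\cT.
\]
This implies \eqref{e:key} as soon as $Cn^{-1/6}\leq1/4$.
\end{proof}

\section{Remarks and extensions}\label{s:remarks}

(i)
The mean-field ferromagnet shows that Theorem~\ref{t:main} is sharp.
Take $|\Lambda|=N$, $g=0$ and $M_{xy}=\lambda(1_{x=y}-1/N)$.
Then $\nu$ is the product measure reweighted by $e^{\lambda|\varphi|^2/2}$, where $\varphi=N^{-1/2}\sum_x\sigma_x$.
Under the product measure, $\varphi$ converges to a Gaussian with covariance $1/n$, and it is subgaussian with the same constant.
For $\lambda<n$, the variance of $\varphi^1$ under $\nu$ therefore tends to $1/(n-\lambda)$, while its Dirichlet form is $(n-1)/n$ by symmetry.
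So the spectral gap is at most $(n-1)(1-\lambda/n)+o(1)$.
Since $\nu(|\varphi|^2)$ increases with $\lambda$, the gap tends to $0$ for $\lambda\geq n$, and no uniform LSI holds.

\smallskip\noindent
(ii)
The proof also covers the heat-bath dynamics. Let $\var_x$ denote the variance given all spins but $\sigma_x$.
In the setting of Theorem~\ref{t:main}, \eqref{e:bochner} and \eqref{e:key} give $\nu((\sum_x\phi_x)^2)\geq(1-\lambda/n)\sum_x\nu(\phi_x^2)$.
Choose $F$ so that $\sum_x\phi_x=f-\nu(f)$. Each $\phi_x$ has conditional mean zero, so the Cauchy--Schwarz inequality yields
\[
\var_\nu(f)\leq\frac n{n-\lambda}\sum_x\nu(\var_xf).
\]
This is the bound of \cite{LL} with $\max(\lambda^+,n/2)$ in place of the norm of $(|J_{xy}|)$.

\smallskip\noindent
(iii)
For $n\geq3$, the condition of \cite{BB} is contained in that of Theorem~\ref{t:all}.
Indeed, if $\|M\|<n$, then $\sum_{y\neq x}M_{xy}^2\leq M_{xx}(n-M_{xx})$. Hence $\theta_x\leq(n-M_{xx})/(n-1)$ and $\kappa\geq(n-\|M\|)/6$.

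\smallskip\noindent
(iv)
We have not tracked the constant $n_0$, and the value given by the proof is very large.
We do not know whether Theorem~\ref{t:main} holds for all $n\geq2$,
nor whether, up to the threshold $n$, the constant in the LSI can be taken independent of $\|M\|$, as the spectral gap is.

\end{document}
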